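\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\card}{card}
\newcommand{\la}{\lambda}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the limit theorems for the first layers of the random convex hull peeling in a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

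\begin{document}
\maketitle

\begin{abstract}
Calka and Quilan have obtained expectation and variance asymptotics and a central limit theorem for the number of $k$-faces and the defect volume of the $n$-th layer of the convex hull peeling of a Poisson point process in a simple polytope. We give a short proof of these results. It rests on a deterministic observation: the effect of inserting a point travels along polygonal lines which have at most $n$ edges and avoid the interior of the $n$-th hull. No floating body, cap covering, dependency graph or conditioning is needed. The proof removes the iterated logarithm from the rate of normal approximation, and a supplementary geometric argument extends it to all convex polytopes.
\end{abstract}

\noindent{\small\textit{2020 Mathematics Subject Classification.} Primary 60D05, 60F05; Secondary 52A22, 60G55.}

\section{Introduction}

Let $K$ be a convex polytope with non-empty interior in $\R^d$, $d\ge2$, and let $\cP_\la$ be a homogeneous Poisson point process of intensity $\la$ in $K$. The logarithmic size of the convex hull of uniform points in a polytope was discovered in the plane by R\'enyi and Sulanke \cite{RS63}. In general dimension, the mean number of $k$-faces and the mean defect volume are of order $\log^{d-1}(\la)$ and $\la^{-1}\log^{d-1}(\la)$ respectively \cite{BB93,R05}. B\'ar\'any and Reitzner \cite{BR10} proved central limit theorems for both quantities. Calka and Yukich \cite{CY17} identified the limiting variances when $K$ is \emph{simple}, i.e.\ when each vertex lies on exactly $d$ facets.

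The \emph{convex hull peeling} of a finite set $X\subset\R^d$ is obtained by repeatedly discarding the points on the boundary of the convex hull. We write it as
\begin{equation}\label{eq:peeling}
U_0(X):=\R^d,\qquad \conv_j(X):=\conv(X\cap U_{j-1}(X)),\qquad U_j(X):=\inte\conv_j(X),\qquad j\ge1,
\end{equation}
and call $\partial\conv_n(X)$ the $n$-th layer. For a random input, Dalal \cite{D04} found the order of the total number of layers and Calder and Smart \cite{CS20} described the limit shape of the deep layers. The layers with a fixed label were studied by Calka and Quilan, first in the ball \cite{CQ23} and then in a simple polytope \cite{CQ24}. With $f_k$ standing for the number of $k$-faces, the variables of interest are
$$N_{n,k,\la}:=f_k(\conv_n(\cP_\la))\quad\mbox{and}\quad V_{n,\la}:=\Vol_d(K)-\Vol_d(\conv_n(\cP_\la)).$$
For a random variable $H$ with finite positive variance, we put
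$$d_{\mathcal N}(H):=\sup_{t\in\R}\left|\P\left(\frac{H-\E[H]}{\sqrt{\Var[H]}}\le t\right)-\P(\mathcal N(0,1)\le t)\right|.$$
Our purpose is to give a short proof of the two results below.

\begin{thm}\label{thm:faces}
Let $K$ be simple, $n\ge1$ and $0\le k\le d-1$. There are constants $c_{n,k,d},c'_{n,k,d}\in(0,\infty)$, not depending on $K$, such that when $\la\to\infty$,
$$\frac{\E[N_{n,k,\la}]}{\log^{d-1}(\la)}\to c_{n,k,d}f_0(K),\qquad\frac{\Var[N_{n,k,\la}]}{\log^{d-1}(\la)}\to c'_{n,k,d}f_0(K),\qquad d_{\mathcal N}(N_{n,k,\la})=O\big(\log^{-\frac{d-1}2}(\la)\big).$$
\end{thm}

\begin{thm}\label{thm:volume}
Let $K$ be simple and $n\ge1$. There are constants $c_{V,n,d},c'_{V,n,d}\in(0,\infty)$, not depending on $K$, such that when $\la\to\infty$,
$$\frac{\la\,\E[V_{n,\la}]}{\log^{d-1}(\la)}\to c_{V,n,d}f_0(K),\qquad\frac{\la^2\Var[V_{n,\la}]}{\log^{d-1}(\la)}\to c'_{V,n,d}f_0(K),\qquad d_{\mathcal N}(V_{n,\la})=O\big(\log^{-\frac{d-1}2}(\la)\big).$$
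\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CQ24}, except that the rates there carry an additional factor $(\log\log\la)^{9d^2+12(d-1)}$. For $n=1$ and $d=2$, the rate above is due to Gusakova, Reitzner and Th\"ale \cite{GRT22} for the vertices and to Th\"ale \cite{T26} for the area.

The proof in \cite{CQ24}, which is the only one known to us, builds on \cite{BR10} and \cite{CY17}. It traps the layers between two floating bodies, constructs a dependency graph on a cap covering, proves stabilization estimates for a rescaled peeling by cone-like grains, discards the regions far from the vertices and finally removes a conditioning. We replace these steps by the following arguments.
\begin{itemize}
\item The influence of a point on the $n$-th layer is carried by at most $n$ consecutive segments which avoid $U_n(\cP_\la)$. The probability that a segment avoids this set is bounded by looking at its midpoint only. This single estimate holds throughout $K$ and yields all the moment bounds.
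\item The variance, like the expectation, is written as an integral over \emph{one} point of $K$. Both limits then follow from dominated convergence, with no covariances between different regions to control.
\item Inserting many points in a small ball outside the hull creates arbitrarily many vertices on the $n$-th layer. This gives the positivity of the limits without any explicit configuration.
\end{itemize}
Besides Mecke's formula, we use two general facts on Poisson functionals: a variance identity of Last and Penrose \cite{LP11} and the second-order Poincar\'e inequality of Last, Peccati and Schulte \cite{LPS16}. Both are stated in Section \ref{sec:proof}. No result on random polytopes is used.

Several ideas come from earlier work. Segments avoiding a floating body define the dependency graph of \cite{BR10}; here the obstacle is the $n$-th hull itself. Lemma \ref{lem:paths} is a deterministic counterpart of the induction over the layers in \cite{CQ23,CQ24}, and Lemma \ref{lem:grid} is in the spirit of the lower bounds on the depth in \cite{D04,CS20}. Our scaling maps are the translations in the logarithmic coordinates of \cite{B00,CY17}. Second-order Poincar\'e inequalities were applied to convex hulls in smooth bodies in \cite{LSY19} and in planar bodies in \cite{T26}. Bhattacharjee and Molchanov \cite{BM22} applied them to Pareto minimal points, whose geometry is close to that of Section \ref{sec:moments}. Deducing a positive limiting variance from a non-trivial add-one cost goes back to Penrose and Yukich \cite{PY01}.

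Section \ref{sec:paths} contains the deterministic part of the argument and Section \ref{sec:moments} the moment estimates. In Section \ref{sec:scaling}, we introduce the limit model and state a version of the main results with explicit constants, which is proved in Section \ref{sec:proof}. Section \ref{sec:remarks} collects some remarks, including the extension to non-simple polytopes.

From now on, $n$ and $k$ are fixed. The letters $c$ and $C$ stand for positive constants which may vary from line to line. They may depend on $K$, $n$, $k$ and on fixed exponents or numbers of points, but never on $\la$ or on the position of the points. We write $a\asymp b$ when $cb\le a\le Cb$.

\section{Paths and locality of the peeling}\label{sec:paths}

This section is deterministic. Its aim is Proposition \ref{prop:local}, which tells when two insertions have additive effects on the $n$-th layer. We treat both functionals at once by setting, for a finite set $X\subset\R^d$,
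$$F_\la(X):=f_k(\conv_n(X))\quad\mbox{or}\quad F_\la(X):=\la\big(\Vol_d(K)-\Vol_d(\conv_n(X))\big),$$
and we speak of the \emph{face case} and the \emph{volume case}.

\subsection{Properties of the layers}

The sets $U_j(X)$ are open and convex. They decrease with $j$ and, by induction from \eqref{eq:peeling}, they increase with $X$, as noticed in \cite{D04}. We use these two monotonicity properties freely.

A set is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. For such a finite set $X$ and for $1\le\card(S)\le d$, let $I_S(X)$ be $1$ if $S$ is the vertex set of a face of $\conv_n(X)$, and $0$ otherwise. Since $\conv_n(X)$ is simplicial,
\begin{equation}\label{eq:face}
I_S(X)=1\iff S\subset X\cap U_{n-1}(X)\ \mbox{ and }\ \conv(S)\cap U_n(X)=\varnothing.
\end{equation}
Here a hull of dimension less than $d$ counts as a face of itself. This convention is immaterial, because the next lemma shows that $\P(U_n(\cP_\la)=\varnothing)\le Ce^{-c\la}$.

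\begin{lem}\label{lem:grid}
Let a parallelepiped with center $x$ be cut by a regular grid into $(2n)^d$ cells. If $X$ meets the interior of each cell, then $x\in U_n(X)$.
\end{lem}
\begin{proof}
We may assume that the parallelepiped is $[-n,n]^d$. For $1\le r\le n$ and $\varepsilon\in\{-1,1\}^d$, pick $y^\varepsilon\in X$ with $r-1<\varepsilon_iy^\varepsilon_i<r$ for all $i$. If $w\ne0$ has signs $\varepsilon$, then $\langle w,y^\varepsilon\rangle>(r-1)\sum_i|w_i|$. The convex hull of $X\cap[-r,r]^d$ thus contains $[-(r-1),r-1]^d$ in its interior. By induction, $[-(n-j),n-j]^d\subset U_j(X)$ for $0\le j\le n$.
\end{proof}

\subsection{Effect of an insertion}

An \emph{$X$-path} with $r\ge0$ steps is a polygonal line $y_0y_1\dots y_r$ which does not meet $U_n(X)$ and whose intermediate vertices $y_1,\dots,y_{r-1}$ belong to $X$.

\begin{lem}\label{lem:paths}
Let $X\subset Y$ be finite sets.
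\begin{enumerate}
\item[(i)] If $0\le j\le n$ and a convex set $L$ meets $U_j(Y)$ but not $U_j(X)$, then every $z\in L$ is joined to $Y\setminus X$ by an $X$-path with at most $j$ steps.
\item[(ii)] If $Y$ is in general position and $I_S(X)\ne I_S(Y)$, then every $z\in S$ is joined to $Y\setminus X$ by an $X$-path with at most $n$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use induction on $j$, the case $j=0$ being void. If $U_n(X)$ is empty, one segment is enough. Otherwise, there is an affine function $h$ with $h\ge0$ on $L$ and $h<0$ on the non-empty set $U_j(X)$, hence $h\le0$ on $\conv_j(X)$. The open set $U_j(Y)$ meets $L$, so $h$ takes positive values on $\conv_j(Y)$. Therefore $h(y)>0$ for some $y\in Y\cap U_{j-1}(Y)$. The segment $[z,y]$ avoids $U_j(X)\supset U_n(X)$, and we are done if $y\notin X$. If $y\in X$, then $y\notin U_{j-1}(X)$ because $y\notin\conv_j(X)$, and we apply the induction hypothesis to $\{y\}$.

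(ii) By \eqref{eq:face}, $\conv(S)$ avoids $U_n(X)$. If $I_S(X)=1$, then $I_S(Y)=0$ forces $\conv(S)$ to meet $U_n(Y)$, and (i) applies. If $I_S(Y)=1$, then some $y\in S$ is in $Y\cap U_{n-1}(Y)$ but not in $X\cap U_{n-1}(X)$. We go from $z$ to $y$ in one step. Either $y\notin X$, or we continue by (i) with $L=\{y\}$ and $j=n-1$.
\end{proof}

\begin{prop}\label{prop:local}
Let $X$, $A$, $B$ be disjoint finite sets whose union is in general position. If no $X$-path with at most $2n$ steps joins $A$ to $B$, then for every $S$
\begin{equation}\label{eq:local}
I_S(X\cup A\cup B)-I_S(X\cup B)=I_S(X\cup A)-I_S(X),
\end{equation}
and the same identity holds with $F_\la$ in place of $I_S$.
\end{prop}
\begin{proof}
Suppose that \eqref{eq:local} fails and take $z\in S$. One of its two sides is non-zero, so Lemma \ref{lem:paths} joins $z$ to $A$ by a polygonal line with at most $n$ steps which avoids $U_n(X)$ and has its vertices in $X\cup A\cup B$. As \eqref{eq:local} is symmetric in $A$ and $B$, another such line joins $z$ to $B$. We concatenate them into a line from $A$ to $B$. Its portion between the last vertex in $A$ and the next vertex in $B$ is an $X$-path, a contradiction.

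The face case follows by summing over $S$. In the volume case, we may assume that $A$ and $B$ are non-empty, so the hypothesis provides a point $o\in U_n(X)$. It remains to note that for each of the four sets $X'$ in \eqref{eq:local},
$$\Vol_d(\conv_n(X'))=\sum_{\card(S)=d}I_S(X')\Vol_d(\conv(S\cup\{o\})).$$
\end{proof}

\section{Moment estimates}\label{sec:moments}

We now show that a $\cP_\la$-path is unlikely to join two points which are far apart in a logarithmic metric. This leads to Proposition \ref{prop:moments}, which serves for the expectation, the variance and the central limit theorem.

\subsection{Coordinates near a vertex}

Let $K=\{\ell_1\ge0,\dots,\ell_m\ge0\}$ be simple, with one affine function $\ell_i$ for each facet. For $x,y\in\inte K$, we put
$$u(x):=\prod_{i=1}^m\ell_i(x)\quad\mbox{and}\quad\rho(x,y):=\sum_{i=1}^m\left|\log\frac{\ell_i(x)}{\ell_i(y)}\right|.$$
The distance $\rho$ is a variant of the Hilbert metric. Exactly $d$ of the functions $\ell_i$ vanish at a given vertex $v$. Suitable positive multiples of them form a volume-preserving system of affine coordinates $(x_1,\dots,x_d)$, the \emph{coordinates at $v$}, in which $\inte K\subset(0,C]^d$.

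Let $m_v(x):=\min\{\ell_i(x):\ell_i(v)>0\}$. We partition $\inte K$ into cells $K_v$ by assigning each $x$ to a vertex $v$ which maximizes $m_v(x)$, ties being broken in a fixed order. Since $m_v(v)>0=m_w(v)$ for $w\ne v$, the cell $K_v$ contains a cube $(0,c)^d$ in the coordinates at $v$.

\begin{lem}\label{lem:geom}
~
\begin{enumerate}
\item[(a)] For $x\in K_v$, we have $u(x)\asymp x_1\cdots x_d$ and $\prod_{i=1}^d[(1-c)x_i,(1+c)x_i]\subset K$ in the coordinates at $v$.
\item[(b)] The midpoint $z$ of $x,y\in\inte K$ satisfies $u(z)\ge c(u(x)+u(y))$ and $u(z)\ge c\sqrt{u(x)u(y)}\,e^{\rho(x,y)/2}$.
\item[(c)] For every $\alpha>0$, $\sup_{x\in\inte K}\int_Ke^{-\alpha\rho(x,y)}u(y)^{-1}\dd y<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v$ is a vertex of the smallest face containing $x\in K$, then $m_v(x)>0$. By compactness, $\max_vm_v\ge c$ on $K$. The functions $\ell_i$ which do not vanish at $v$ are thus bounded away from zero on $K_v$, which gives (a). Part (b) follows from $\ell_i(z)\ge\frac12\max(\ell_i(x),\ell_i(y))$ and the identity $\max(a,b)=\sqrt{ab}\,e^{|\log(a/b)|/2}$. Finally, by (a), the contribution of $K_v$ to the integral in (c) is at most
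$$C\prod_{i=1}^d\int_0^\infty e^{-\alpha|\log(y_i/x_i)|}\frac{\dd y_i}{y_i}=C(2/\alpha)^d.$$
\end{proof}

We extend our convention on constants by letting $g$ denote any function of the form
$$g(x)=C(\la u(x))^{-1/2}e^{-c\la u(x)},$$
where $c$ and $C$ may change at each occurrence. In this sense, $e^{-c\la u}\le g$, and $g^\beta\le g$ for each fixed $\beta\in(0,1]$. Since $g\le C/(\la u)$, Lemma \ref{lem:geom} (c) gives for each fixed $\alpha>0$
\begin{equation}\label{eq:kernel}
\la\int_Kg(y)e^{-\alpha\rho(x,y)}\dd y\le C.
\end{equation}

\subsection{Linked points}

We say that finitely many points are \emph{linked} if the segments between them which avoid $U_n(\cP_\la)$ form a connected graph on these points.

\begin{lem}\label{lem:linked}
For $x\in\inte K$, we have $\P(x\notin U_n(\cP_\la))\le Ce^{-c\la u(x)}$. Moreover, for each fixed $r\ge1$ and all $y_0,\dots,y_r\in\inte K$,
\begin{equation}\label{eq:linked}
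\P(y_0,\dots,y_r\mbox{ are linked})\le g(y_0)\prod_{i=1}^rg(y_i)e^{-c\rho(y_0,y_i)}.
\end{equation}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:grid} to the box of Lemma \ref{lem:geom} (a). Each cell of the grid is empty with probability at most $e^{-c\la u(x)}$, which proves the first claim. Applying it to the midpoint $z$ of $[x,y]$ and using Lemma \ref{lem:geom} (b), we get
$$\P([x,y]\cap U_n(\cP_\la)=\varnothing)\le C(\la u(z))^{-1}e^{-c\la u(z)}\le g(x)g(y)e^{-\rho(x,y)/2}.$$
Now fix a tree on $\{0,\dots,r\}$. The probability that its $r$ segments all avoid $U_n(\cP_\la)$ is at most the geometric mean of the $r$ individual probabilities, hence at most
$$\prod_{i=0}^rg(y_i)^{\deg(i)/r}\exp\Big(-\frac1{2r}\sum_{\text{edges }ij}\rho(y_i,y_j)\Big).$$
Here $1\le\deg(i)\le r$, and the sum over the edges is at least $\max_i\rho(y_0,y_i)$ by the triangle inequality. Summing over the trees yields \eqref{eq:linked}.
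\end{proof}

\subsection{Scores and difference operators}

For $x\notin X$, let $D_xF_\la(X):=F_\la(X\cup\{x\})-F_\la(X)$ and $D^2_{x,y}:=D_yD_x$. In the face case, the \emph{score} $\xi(x,X)$ is the number of $k$-faces of $\conv_n(X\cup\{x\})$ having $x$ as a vertex, divided by $k+1$. In the volume case, it is $\ind_{\{x\notin U_n(X)\}}$. The argument $X$ is omitted when $X=\cP_\la$. By Mecke's formula in the first case and Fubini's theorem in the second,
\begin{equation}\label{eq:mean}
\E[F_\la]=\la\int_K\E[\xi(x)]\dd x.
\end{equation}

\begin{prop}\label{prop:moments}
For all distinct $x,y\in\inte K$,
$$\E[\xi(x)^4]\le g(x),\qquad\E[(D_xF_\la)^4]\le g(x),\qquad\E[(D^2_{x,y}F_\la)^4]\le g(x)g(y)e^{-c\rho(x,y)}.$$
\end{prop}
\begin{proof}
Let $\Gamma(x,X)$ be the set of points of $\inte K$ joined to $x$ by an $X$-path with at most $2n$ steps. It is empty when $x\in U_n(X)$. We put
$$W(x,X):=1+\card(X\cap\Gamma(x,X))+\la\Vol_d(\Gamma(x,X)).$$

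\noindent\textit{Step 1: pathwise bounds.} By Lemma \ref{lem:paths}, $\Gamma(x,X)$ contains $U_n(X\cup\{x\})\setminus U_n(X)$ and the vertices of all the faces created or destroyed by the insertion of $x$. Hence
\begin{equation}\label{eq:first}
\max(\xi(x,X),|D_xF_\la(X)|)\le W(x,X)^d\,\ind_{\{x\notin U_n(X)\}}.
\end{equation}
Cutting a path at its last visit to $y$ shows that $\Gamma(x,X\cup\{y\})\subset\Gamma(x,X)\cup\Gamma(y,X)$, so $W(x,X\cup\{y\})\le W(x,X)+W(y,X)$. Together with \eqref{eq:first} and Proposition \ref{prop:local}, this gives almost surely
\begin{equation}\label{eq:second}
|D^2_{x,y}F_\la|\le2(W(x)+W(y))^d\,\ind_{\{y\in\Gamma(x)\}}.
\end{equation}

\noindent\textit{Step 2: the size of $\Gamma(x)$.} Inserting points enlarges $U_n$, so it cannot create links. If $y\in\Gamma(x)$, then $x$, $y$ and some $r\le2n-1$ distinct points of $\cP_\la$ are linked. Mecke's formula, \eqref{eq:linked} and \eqref{eq:kernel} therefore give
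\begin{equation}\label{eq:reach}
\P(y\in\Gamma(x))\le\sum_{r=0}^{2n-1}\la^r\int_{K^r}\P(x,y,z_1,\dots,z_r\mbox{ are linked})\dd z_1\cdots\mathrm{d}z_r\le g(x)g(y)e^{-c\rho(x,y)}.
\end{equation}
For the same reasons, for $r\ge1$, the number $L_r$ of $r$-element sets $S\subset\cP_\la$ such that $S\cup\{x\}$ is linked satisfies $\E[L_r]\le g(x)$.

Fix an integer $q\ge1$. Any $q$-tuple of points of $\cP_\la\cap\Gamma(x)$ lies in such a set $S$ with at most $2nq$ elements, obtained by adding the intermediate vertices of $q$ paths. Thus
$$\E[\card(\cP_\la\cap\Gamma(x))^q]\le\sum_{r=1}^{2nq}r^q\,\E[L_r]\le g(x).$$
Moreover, by Minkowski's integral inequality, \eqref{eq:reach} and \eqref{eq:kernel},
$$\E[(\la\Vol_d(\Gamma(x)))^q]\le\Big(\la\int_K\P(y\in\Gamma(x))^{1/q}\dd y\Big)^q\le g(x).$$
Taking $q=8d$, we obtain $\E[W(x)^{8d}]\le C+g(x)$.

\smallskip
\noindent\textit{Step 3: conclusion.} We apply the Cauchy--Schwarz inequality to \eqref{eq:first} and \eqref{eq:second}, and use Lemma \ref{lem:linked} and \eqref{eq:reach}. The first two moments in the statement are at most $(C+g(x))^{1/2}g(x)^{1/2}$ and the third is at most $(C+g(x)+g(y))^{1/2}(g(x)g(y))^{1/2}e^{-c\rho(x,y)}$. The result follows since $g^{1/2}\le g$ under our convention.
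\end{proof}

\section{Scaling transform and stabilization near a vertex}\label{sec:scaling}

The limit model is the ordinary peeling of a Poisson point process $\cP$ of intensity $1$ in the orthant $\bO:=(0,\infty)^d$. We first explain how integrals over $K$ are transferred to $\bO$, and then check that scores and differences are well defined for the infinite set $\cP$.

\subsection{Rescaling}

For $\theta\in\R^{d-1}$, we put $\theta_d:=1-\theta_1-\dots-\theta_{d-1}$ and define, in the coordinates at a vertex $v$,
$$\Psi(x)=\Psi_{v,\la,\theta}(x):=(\la^{\theta_1}x_1,\dots,\la^{\theta_d}x_d).$$
This affine map multiplies volumes by $\la$, so $\Psi(\cP_\la)$ is distributed as $\cP\cap\Psi(K)$. Let $\Theta:=\{\theta:\theta_1,\dots,\theta_d>0\}$, a simplex of volume $|\Theta|=1/(d-1)!$. Since $(0,c)^d\subset K_v\subset(0,C]^d$, we have for every $y\in\bO$ and every $\theta\notin\partial\Theta$
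\begin{equation}\label{eq:exhaust}
\lim_{\la\to\infty}\ind_{\{\Psi^{-1}(y)\in K_v\}}=\ind_{\{\theta\in\Theta\}}.
\end{equation}
For $t>0$, we write $p_t:=(1,\dots,1,t)$.

\begin{lem}\label{lem:average}
We have $\la\int_Kg(x)\dd x=O(\log^{d-1}(\la))$. Moreover, let $\varphi_\la$ be measurable functions on $\inte K$ such that $|\varphi_\la|\le g$ and $\varphi_\la(\Psi^{-1}(p_t))\to\varphi(t)$ for all $v$, $\theta\in\Theta$ and $t>0$. Then $\varphi$ is integrable and
$$\lim_{\la\to\infty}\frac{\la}{\log^{d-1}(\la)}\int_K\varphi_\la(x)\dd x=f_0(K)\,|\Theta|\int_0^\infty\varphi(t)\dd t.$$
\end{lem}
\begin{proof}
On $K_v$, we use the variables $(\theta,t)\in\R^{d-1}\times(0,\infty)$ given by $x=\Psi^{-1}(p_t)$, i.e.\ $x_i=\la^{-\theta_i}$ for $i<d$ and $x_d=t\la^{-\theta_d}$. Then $t=\la x_1\cdots x_d$ and $\la\dd x=\log^{d-1}(\la)\dd\theta\dd t$. For $x\in K_v$, Lemma \ref{lem:geom} (a) gives $g(x)\le Ct^{-1/2}e^{-ct}$. The coordinates of $x$ are bounded, so as soon as $\la\ge C$, we also have $\theta_i\ge-1-|\log t|$ for all $i\le d$. This confines $\theta$ to a simplex of volume $C(1+|\log t|)^{d-1}$ which does not depend on $\la$. Hence $g\ind_{K_v}$ is dominated by a fixed integrable function of $(\theta,t)$. This proves the first claim, and the second follows from \eqref{eq:exhaust} by dominated convergence.
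\end{proof}

\subsection{Stabilization}

As uniform integrability is already provided by Proposition \ref{prop:moments}, a qualitative statement is sufficient.

\begin{lem}\label{lem:stab}
Almost surely, for every compact $Q\subset\bO$ there is a finite set $Z\subset\cP$ with the following property. For every finite $Y$ with $Z\subset Y\subset\cP$ and every finite $A\subset Q\setminus\cP$ such that $\cP\cup A$ is in general position,
\begin{equation}\label{eq:stab}
I_S(Y\cup A)-I_S(Y)=I_S(Z\cup A)-I_S(Z)\quad\mbox{for all }S,
\end{equation}
and the same identity holds with $F_1$ in place of $I_S$.
\end{lem}
\begin{proof}
Let $Q_r:=[1/r,r]^d$ for integers $r\ge2$. We first claim that almost surely there is a finite set $Z_r\subset\cP$ such that the points $y\in\bO$ joined to $Q_r$ by a segment avoiding $U_n(Z_r)$ form a bounded set.

Let $e_1,\dots,e_d$ be the standard basis and $s\ge1$. Each corner $z$ of one of the cubes $Q_r+se_i$ is the center of the box $\prod_j[0,2z_j]$, whose volume tends to infinity with $s$. By Lemma \ref{lem:grid}, all these corners belong to $U_n(\cP\cap[0,2(r+s)]^d)$ with probability tending to $1$. Almost surely this happens for some integer $s$, and we take $Z_r:=\cP\cap[0,2(r+s)]^d$. The open convex set $U_n(Z_r)$ then contains the compact set $Q_r+s\conv(e_1,\dots,e_d)$. For $x\in Q_r$ and $y\in\bO$ with $\|y\|_1\ge s$, the point $x+s(y-x)/\|y\|_1$ of the segment $[x,y]$ is within distance $s\|x\|/\|y\|_1$ of that compact set. It thus lies in $U_n(Z_r)$ when $\|y\|_1$ is large, uniformly in $x$. This proves the claim.

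A bounded set contains finitely many points of $\cP$. Starting from $Q\subset Q_{r_0}$, we can therefore choose $r_0\le r_1\le\dots\le r_{2n}$ so that $Q_{r_{j+1}}$ contains each point of $\cP$ joined to $Q_{r_j}$ by a segment avoiding $U_n(Z_{r_j})$. Let
$$Z:=Z_{r_0}\cup\dots\cup Z_{r_{2n-1}}\cup(\cP\cap Q_{r_{2n}}).$$
A $Z$-path from $Q$ to $\cP$ with $j\le2n$ steps ends in $Q_{r_j}$, hence in $Z$. We conclude by Proposition \ref{prop:local} with $X=Z$ and $B=Y\setminus Z$.
\end{proof}

Fix $x\in\bO$. Almost surely, $D_xF_1(Y)$ and $\xi(x,Y)$ do not depend on the finite set $Y\subset\cP$ once $Y$ contains a suitable finite set. This follows from Lemma \ref{lem:stab} with $A=Q=\{x\}$, and from monotonicity for the volume score. We denote these final values by $\Delta(x,\cP)$ and $\xi(x,\cP)$. They are jointly measurable, being limits along $Y=\cP\cap[0,j]^d$, and they do not involve $K$. Positive diagonal maps of determinant $1$ preserve the law of $\cP$ and commute with the peeling, so the laws of $\Delta(x,\cP)$ and $\xi(x,\cP)$ depend only on $x_1\cdots x_d$.

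To express the variance, we attach independent uniform marks in $[0,1]$ to the points of the Poisson process at hand, and let $\cG_s$ be the $\sigma$-algebra generated by the marked points with mark less than $s$. For a square-integrable functional $H$ of the process, we put
$$\|H\|_*^2:=\int_0^1\E\big[\E[H\mid\cG_s]^2\big]\dd s\le\E[H^2].$$
Since $\E[H\mid\cG_s]\to H$ in $L^2$ when $s\uparrow1$, the seminorm $\|\cdot\|_*$ is a norm. The next statement contains Theorems \ref{thm:faces} and \ref{thm:volume}.

\begin{thm}\label{thm:precise}
Let $K$ be simple and let $F_\la$ be $N_{n,k,\la}$ or $\la V_{n,\la}$. Then
\begin{align}
\lim_{\la\to\infty}\frac{\E[F_\la]}{\log^{d-1}(\la)}&=\frac{f_0(K)}{(d-1)!}\int_0^\infty\E[\xi(p_t,\cP)]\dd t\in(0,\infty),\label{eq:limE}\\
\lim_{\la\to\infty}\frac{\Var[F_\la]}{\log^{d-1}(\la)}&=\frac{f_0(K)}{(d-1)!}\int_0^\infty\|\Delta(p_t,\cP)\|_*^2\dd t\in(0,\infty),\label{eq:limV}
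\end{align}
and $d_{\mathcal N}(F_\la)=O(\log^{-(d-1)/2}(\la))$.
\end{thm}

\section{Proof of Theorem \ref{thm:precise}}\label{sec:proof}

We establish in turn the two limits, their positivity and the normal approximation.

\subsection{Proof of the limiting expectation and variance}

We use the following identity, which is \cite[Theorem 1.5]{LP11} applied to the marked process ordered by its marks.

\begin{thm}[Last, Penrose]\label{thm:LP}
A square-integrable functional $H$ of a Poisson process with finite intensity measure $\mu$ satisfies $\Var[H]=\int\|D_xH\|_*^2\,\mu(\mathrm{d}x)$. In particular, $\Var[H]\le\int\E[(D_xH)^2]\,\mu(\mathrm{d}x)$.
\end{thm}

The variable $F_\la$ has moments of all orders, since it is bounded by $\card(\cP_\la)^d$ or by $\la\Vol_d(K)$. In view of \eqref{eq:mean} and Theorem \ref{thm:LP}, it is enough to apply Lemma \ref{lem:average} to $\varphi_\la(x)=\E[\xi(x)]$ and to $\varphi_\la(x)=\|D_xF_\la\|_*^2$. Both functions are bounded by $g$, by Proposition \ref{prop:moments} and Jensen's inequality.

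Fix $v$, $\theta\in\Theta$ and $t>0$, and put $x=\Psi^{-1}(p_t)$ and $Y_\la=\cP\cap\Psi(K)$. By \eqref{eq:exhaust}, $x\in K_v$ for large $\la$. Affine invariance gives
$$\E[\xi(x)]=\E[\xi(p_t,Y_\la)]\quad\mbox{and}\quad\|D_xF_\la\|_*=\|D_{p_t}F_1(Y_\la)\|_*.$$
The last norm may be computed with respect to the whole marked process $\cP$, whose part outside $\Psi(K)$ is independent of the part inside. By \eqref{eq:exhaust} again, $Y_\la$ eventually contains any given finite subset of $\cP$. Thus, almost surely,
$$\xi(p_t,Y_\la)\to\xi(p_t,\cP)\quad\mbox{and}\quad D_{p_t}F_1(Y_\la)\to\Delta(p_t,\cP).$$
The fourth moments of these variables are at most $g(x)\le Ct^{-1/2}$, so the convergence also holds in $L^2$, and a fortiori for $\|\cdot\|_*$. Lemma \ref{lem:average} now yields the limits \eqref{eq:limE} and \eqref{eq:limV}, together with their finiteness.

\subsection{Proof of the positivity of the limits}

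Let $\bB$ be a closed ball contained in the simplex $\{x\in\bO:x_1+\dots+x_d<1\}$, and let $E$ be the event that $\cP$ has no point with $x_1+\dots+x_d\le1$. Clearly $\P(E)>0$. Let $y_1,y_2,\dots$ be independent uniform points in $\bB$, independent of $\cP$, and put $A_m:=\{y_1,\dots,y_m\}$. We take the set $Z$ given by Lemma \ref{lem:stab} for $Q=\bB$, which does not depend on $m$, and consider the polytopes $P_m:=\conv_n(Z\cup A_m)$.

\smallskip
\noindent\textit{Step 1: filling the ball changes the $n$-th layer.} We work almost surely on $E$. The points $y_j$ are dense in $\bB$, so by Lemma \ref{lem:grid}, each interior point of $\bB$ is interior to $P_m$ for large $m$. As $\bB$ is disjoint from $\conv(Z)\supset P_0$, we get $\Vol_d(P_m)>\Vol_d(P_0)$ for large $m$.

Next, let $w$ be a unit vector so close to $-(1,\dots,1)/\sqrt d$ that $\max_Z\langle w,\cdot\rangle<\max_\bB\langle w,\cdot\rangle$. Then $\max_{P_m}\langle w,\cdot\rangle\to\max_\bB\langle w,\cdot\rangle$. A vertex of $P_m$ which maximizes $\langle w,\cdot\rangle$ therefore belongs to $A_m$ for large $m$, and it converges to the point of $\partial\bB$ with outer normal $w$. There are infinitely many such $w$ and they give distinct limits. Hence the number of vertices of $P_m$ in $A_m$ tends to infinity, and so does $f_k(P_m)\ge f_0(P_m)/(k+1)$.

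In both cases, $F_1(Z\cup A_m)\ne F_1(Z)$ for large $m$.

\smallskip
\noindent\textit{Step 2: conclusion.} The law of $\cP\cup A_m$ is absolutely continuous with respect to that of $\cP$. Indeed, for any measurable set $\mathcal E$ of configurations, Mecke's formula gives
$$\Vol_d(\bB)^m\,\P(\cP\cup A_m\in\mathcal E)\le\E[\card(\cP\cap\bB)^m\ind_{\{\cP\in\mathcal E\}}].$$
Suppose that the integral in \eqref{eq:limV} vanishes. By diagonal invariance, $\Delta(x,\cP)=0$ almost surely for almost every $x\in\bO$. Absolute continuity then implies that $\Delta(y_j,\cP\cup A_{j-1})=0$ almost surely for every $j$. Using Lemma \ref{lem:stab} with a large enough finite set $Y\subset\cP$, we get for every $m$
$$F_1(Z\cup A_m)-F_1(Z)=F_1(Y\cup A_m)-F_1(Y)=\sum_{j=1}^m\Delta(y_j,\cP\cup A_{j-1})=0,$$
which contradicts Step 1.

Suppose now that the integral in \eqref{eq:limE} vanishes. In the same way, $\xi(y_j,\cP\cup A_m\setminus\{y_j\})=0$ almost surely for all $j\le m$. In the face case, this means by \eqref{eq:stab} that no $k$-face of $P_m$ has a vertex in $A_m$, which contradicts Step 1. In the volume case, it contradicts the fact that $\xi(y_1,\cP)=1$ on $E$.

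\subsection{Proof of the central limit theorem}

The next statement is \cite[Theorem 1.2]{LPS16}, after the Cauchy--Schwarz and Jensen inequalities have been applied to the expectations in its terms $\gamma_1,\gamma_2,\gamma_3$. We write $\|\cdot\|_4$ for the $L^4$ norm.

\begin{thm}[Last, Peccati, Schulte]\label{thm:LPS}
Let $H$ be a functional of a Poisson process with intensity measure $\mu$, with $\sigma^2=\Var[H]\in(0,\infty)$. Put $a_x=\|D_xH\|_4$ and $b_{xy}=\|D^2_{x,y}H\|_4$, and assume that $\int a_x^2\dd\mu<\infty$. Then, for an absolute constant $C$,
$$d_{\mathcal N}(H)\le C\left(\frac{\sqrt J}{\sigma^2}+\frac{\sigma+\|H-\E[H]\|_4}{\sigma^4}\int a_x^3\dd\mu\right),$$
where
$$J=\int a_x^4\dd\mu+\int\big(a_x^2b_{xy}^2+b_{xy}^4\big)\dd\mu^2+\int\big(a_xa_yb_{xz}b_{yz}+b_{xz}^2b_{yz}^2\big)\dd\mu^3.$$
\end{thm}

We take $H=F_\la-\E[F_\la]$ and write $L=\log^{d-1}(\la)$, so that $\sigma^2\asymp L$ for large $\la$ by \eqref{eq:limV}. Proposition \ref{prop:moments} gives
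$$a_x\le g(x)^{1/4}\quad\mbox{and}\quad b_{xy}\le(g(x)g(y))^{1/4}e^{-c\rho(x,y)}.$$
In each term of $J$, each variable then carries a power of $g$ with exponent in $(0,1]$. The three integrands are thus bounded by
$$g(x),\qquad g(x)g(y)e^{-c\rho(x,y)}\qquad\mbox{and}\qquad g(x)g(y)g(z)e^{-c\rho(x,z)-c\rho(y,z)}.$$
Integrating all the variables but one by \eqref{eq:kernel}, and the last one by Lemma \ref{lem:average}, we obtain $J=O(L)$. Likewise, $\int a_x^p\dd\mu=O(L)$ for $p=2,3,4$.

Finally, $D_x(H^2)=2HD_xH+(D_xH)^2$, so the inequality of Theorem \ref{thm:LP} applied to $H^2$ gives
$$\E[H^4]\le\sigma^4+8\,\E[H^4]^{1/2}\int a_x^2\dd\mu+2\int a_x^4\dd\mu.$$
Hence $\|H\|_4=O(\sqrt L)$, and Theorem \ref{thm:LPS} yields $d_{\mathcal N}(F_\la)=O(L^{-1/2})$. This completes the proof of Theorem \ref{thm:precise}, and with it that of Theorems \ref{thm:faces} and \ref{thm:volume}.\qed

\section{Concluding remarks}\label{sec:remarks}

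We end with three comments, none of which is needed for the main results.

\begin{itemize}
\item \textit{Optimality of the rate.} Since $N_{n,k,\la}$ is integer-valued, its standardized distribution function is constant on an open interval of length $\Var[N_{n,k,\la}]^{-1/2}$ whose closure contains $0$. Hence $d_{\mathcal N}(N_{n,k,\la})\ge c\log^{-(d-1)/2}(\la)$ for large $\la$.

\item \textit{Other regimes.} We have not tracked the dependence of the constants on $n$, and the proof says nothing about labels which grow with $\la$.

\item \textit{Non-simple polytopes.} The extension to general polytopes is raised as a question in \cite[Section 1, Remark (vi)]{CY17} for the variance of the first layer, and in \cite[Section 7]{CQ24} for the next ones. Our proof uses the geometry of $K$ only through the coordinates attached to the cells, Lemma \ref{lem:geom} and \eqref{eq:exhaust}. These can be obtained in general by attaching one cell to each \emph{tower} of $K$, i.e.\ to each chain of faces $G_0\subset\dots\subset G_d=K$ with $\dim G_j=j$. Such a decomposition is used in \cite{BB93} for the expectation of the first layer.
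\end{itemize}

\begin{thm}\label{thm:general}
Theorem \ref{thm:precise} holds for every $d$-dimensional convex polytope $K$, with $f_0(K)$ replaced by $T(K)/d!$, where $T(K)$ is the number of towers of $K$.
\end{thm}
\begin{proof}
\textit{Cells and coordinates.} Fix a tower and let $b_j$ be the barycenter of $G_j$. Its cell is the intersection of $\inte K$ with the simplex $\conv(b_0,\dots,b_d)$, whose barycentric coordinates we denote by $\beta_0,\dots,\beta_d$. The cells cover $\inte K$ and overlap in null sets.

Say that an affine function has \emph{type $j$} if it vanishes at $b_0,\dots,b_{j-1}$ and is positive at $b_j$. Each facet function $\ell$ has a type $j$, and is then positive at all of $b_j,\dots,b_d$. Thus $\ell\asymp\beta_j+\dots+\beta_d$ on the cell. For $1\le j\le d$, some facet contains $G_{j-1}$ but not $G_j$, and we let $x_j$ be a positive multiple of its function, which has type $j$. We put $x_0=1$. The matrix $(x_j(b_i))$ is triangular with positive diagonal. Hence $(x_1,\dots,x_d)$ is a system of coordinates, which we normalize to preserve volume, and
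\begin{equation}\label{eq:type}
\mbox{every affine function of type $j$ equals }\textstyle\sum_{i\ge j}\alpha_ix_i\mbox{ with }\alpha_j>0.
\end{equation}
We have $\inte K\subset(0,C]^d$. On the cell, $x_i\le Cx_j$ for $i\ge j$, and $\ell\asymp x_j$ for each facet function $\ell$ of type $j$. By \eqref{eq:type}, $K$ therefore contains the box $\prod_{i=1}^d[(1-c)x_i,(1+c)x_i]$ around each point $x$ of the cell.

\textit{The limit \eqref{eq:exhaust}.} We now take $\Theta:=\{0<\theta_1<\dots<\theta_d\}$, which has volume $1/(d!(d-1)!)$. Let $y\in\bO$ and $x=\Psi^{-1}(y)$. If $\theta\in\Theta$, then $x_{j+1}/x_j\to0$ for $0\le j<d$. As $\beta_j$ has type $j$, \eqref{eq:type} shows that all the $\beta_j(x)$ are eventually positive, so $x$ is eventually in the cell. If $\theta\notin\overline\Theta$, one of these ratios tends to infinity, so $x$ is eventually outside the cell.

\textit{Lemma \ref{lem:geom}.} For $x\in\inte K$, let $M(x):=\{w:x+w\in K,\ x-w\in K\}$ be the centered Macbeath region and put $u(x):=\Vol_d(M(x))$. In the coordinates of a tower, let $M_j:=M(x)\cap\{w_{j+1}=\dots=w_d=0\}$ and $h_j(x):=\max_{w\in M_j}w_j$. The function $h_j$ is positive and concave on $\inte K$. It satisfies $h_j(x)\le x_j$ everywhere and, because of the box, $h_j(x)\ge cx_j$ on the cell. The symmetric convex body $M_j$ contains a double cone over $M_{j-1}$, and by the Brunn--Minkowski inequality $M_{j-1}$ is the largest of its sections $\{w_j=\mathrm{const}\}$. Hence
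$$\tfrac2j\,h_j(x)\Vol_{j-1}(M_{j-1})\le\Vol_j(M_j)\le2h_j(x)\Vol_{j-1}(M_{j-1}),$$
so that $u\asymp h_1\cdots h_d$ on the whole of $\inte K$, for every tower. This gives part (a) of Lemma \ref{lem:geom}. We define $\rho(x,y)$ as the maximum over the towers of $\sum_j|\log(h_j(x)/h_j(y))|$, which satisfies the triangle inequality. Part (b) follows as before, since $h_j(\frac{x+y}2)\ge\frac12\max(h_j(x),h_j(y))$ by concavity. So does part (c), since $\rho(x,y)\ge\sum_j|\log(h_j(x)/y_j)|-C$ for $y$ in the cell.

The remainder of Sections \ref{sec:moments}--\ref{sec:proof} applies unchanged, with $T(K)$ cells instead of $f_0(K)$ and the new value of $|\Theta|$.
\end{proof}

\end{document}
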